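\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{Covering $\FF_2^n$ by Hamming balls in different bases:
a matroid-theoretic approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study coverings of $\FF_2^n$ by Hamming balls, where each ball may be
taken in its own basis. Jaber and Kumar proved a non-covering theorem for
three such balls and left the case of four or more balls open. We show that,
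for any $K$ bases and any $K$ centers, there is a vector whose $K$ distances
from the centers all differ from $n/2$ by $O(K^{1/4}n^{5/12}\log n)$.
It follows that, for every fixed $\lambda>0$, a covering by balls of radius
$n/2-\lambda\sqrt n$ has $\Omega(n^{1/3}/(\log n)^4)$ members.
The main tool is a bound on the connected sets of a binary matroid after
contracting a subspace of small dimension.
The exact order of the smallest covering is not determined.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

For an invertible $n\times n$ matrix $A$ over $\FF_2$, a vector
$z\in\FF_2^n$ and a real number $r$, the set
\[
\{x\in\FF_2^n \mid \wt(Ax+z)\le r\}
\]
is called a {\em Hamming ball} of radius $r$, where $\wt$ denotes the Hamming
weight. It is an ordinary ball in the coordinates defined by $A$.
Balls with the same matrix $A$ are said to be {\em in the same basis}.
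For a constant $\lambda>0$, a ball of radius $n/2-\lambda\sqrt n$ occupies a
constant proportion of the space, and such balls are a standard source of
examples in additive combinatorics (see~\cite{G05}).
We write $\kappa(n,r)$ for the least number of Hamming balls of radius $r$,
in arbitrary bases, whose union is $\FF_2^n$.

If all the balls are required to be in the same basis, then the problem is
one about covering codes, and the answer is linear in $n$. A Hadamard code
gives a covering by $2n$ balls of radius $n/2-\sqrt n/2$, while Spencer's
theorem~\cite{S85} shows that $\Omega(n)$ balls are needed when the radius is
at most $n/2-6\sqrt n$ (see~\cite[Section~1.2]{JK}). Spencer's proof compares
two vectors coordinate by coordinate. This step has no counterpart when the
bases differ, since a change of one coordinate in one basis may change half
of the coordinates in another.

Coverings in different bases were recently considered by Jaber and
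Kumar~\cite{JK}. They proved a non-covering theorem for three
balls~\cite[Theorem~1]{JK}, observed that their method does not seem to apply
to four or more balls, and asked for tight bounds on the number of
balls~\cite[Section~1.2]{JK}. Here we prove that
\begin{equation}\label{eq:intro}
\kappa\bigl(n,\tfrac n2-\lambda\sqrt n\bigr)
\ \ge\ c\,\frac{\lambda^4\,n^{1/3}}{(\log n)^4}
\end{equation}
for all $n\ge2$ and $\lambda>0$, where $c>0$ is an absolute constant.
In particular, for every fixed $\lambda>0$, no bounded number of balls covers
$\FF_2^n$ when $n$ is large. This settles the case of four or more balls,
with a lower bound that is polynomial in $n$.
We do not obtain the tight bounds asked for in~\cite{JK}.

The sections are arranged in the following way.
Section~\ref{sec:pre} fixes the notation for characters, functions on the
cube and fundamental graphs.
In Section~\ref{sec:conn}, we show that any family of binary vectors has few
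connected subsets through each point, once a subspace of small dimension has
been factored out (Theorem~\ref{thm:reg}).
In Section~\ref{sec:weight}, we introduce a smooth weight concentrated near a
point of $\RR^K$, and we place it where it collects the largest mass
(Proposition~\ref{prop:max}).
In Section~\ref{sec:bias}, we prove that under this weight all the relevant
characters have small mean (Theorem~\ref{thm:bias}). This forces the most
popular position to be near the origin.
The main result (Theorem~\ref{thm:main}) and the bound~\eqref{eq:intro}
(Corollary~\ref{cor:cover}) are derived in Section~\ref{sec:main}.

Several ingredients have earlier sources. Passing to a most popular box is
the pigeonhole step of Beck~\cite{B81} and Spencer~\cite{S85}. Factoring out
a few vectors in order to control short linear relations has been used for
locally testable and locally correctable codes~\cite{DK}, \cite{IS}.
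Connected sets are counted by means of disjoint events, as lattice animals
are in percolation theory~\cite[Section~4.2]{Gr}. The coefficients in
Section~\ref{sec:fund} are, up to sign, values of Crapo's beta
invariant~\cite{C67}, and the identity in Lemma~\ref{lem:parts} is an
integration by parts of the kind used in Stein's method~\cite{CGS}.
Apart from Hoeffding's inequality, everything we need is proved below.

Logarithms are natural unless a base is shown, and all constants implied by
the $O$-notation are absolute.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:pre}

We collect here the notation and the elementary facts used later.

\subsection{Hamming balls and characters}\label{sec:char}

For $v,x\in\FF_2^n$, put $\chi_v(x)=(-1)^{v\cdot x}$. If $v_1,\ldots,v_n$ are
the rows of $A$, then
\begin{equation}\label{eq:f}
n-2\wt(Ax+z)=\sum_{i=1}^n(-1)^{z_i}\chi_{v_i}(x).
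\end{equation}
If $A$ is invertible and $x$ is uniformly distributed, then the $n$ terms on
the right are independent uniform signs. By Hoeffding's
inequality~\cite{H63}, a sum $\xi$ of $k$ independent uniform signs satisfies
\begin{equation}\label{eq:hoeff}
\Pr\bigl(|\xi|>\sqrt{2kL}\bigr)\le 2e^{-L}\qquad(L>0).
\end{equation}

Let $F$ be a subspace of $\FF_2^n$. For $y\in F^\perp$, the value $\chi_v(y)$
depends only on the coset $a=v+F$, and we denote it by $\chi_a(y)$.
If $y$ is uniformly distributed on $F^\perp$ and $T\subset\FF_2^n/F$, then
\begin{equation}\label{eq:orth}
\EE\prod_{b\in T}\chi_b(y)=
\begin{cases}
1&\text{if $\sum_{b\in T}b=0$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\subsection{Functions on the cube}

Let $\cS$ be a finite set. Every function $G:\{\pm1\}^{\cS}\to\RR$ has a
unique expansion
$G(\eta)=\sum_{T\subset\cS}\widehat G(T)\eta_T$, where
$\eta_T=\prod_{b\in T}\eta_b$. For $W\subset\cS$, the {\em discrete
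derivative} of $G$ is
\[
\partial_WG(\eta)=\sum_{T\supset W}\widehat G(T)\,\eta_{T\setminus W}.
\]
It is the average of $\eta_WG(\eta)$ over the coordinates in $W$.
We write $\partial_a$ for $\partial_{\{a\}}$.

For $\sigma\in\RR^K$, let $D_\sigma$ denote the directional derivative along
$\sigma$. Suppose that $G(\eta)=\Phi(\sum_{b}\eta_b\sigma_b)$ for a smooth
function $\Phi$ on $\RR^K$ and vectors $\sigma_b\in\RR^K$. Applying the
fundamental theorem of calculus to each coordinate in $W$, we get
\begin{equation}\label{eq:int}
\partial_WG(\eta)=2^{-|W|}\int_{[-1,1]^W}
\Bigl(\prod_{b\in W}D_{\sigma_b}\Bigr)\Phi
\Bigl(\sum_{b\notin W}\eta_b\sigma_b+\sum_{b\in W}t_b\sigma_b\Bigr)\,dt .
\end{equation}

\subsection{Fundamental graphs}\label{sec:fund}

Let $a$ be a nonzero vector of a vector space over $\FF_2$, and let $W$ be a
finite set of nonzero vectors different from $a$. We write $\langle W\rangle$
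for the span of $W$. Choose $J\subset W$ such that $J\cup\{a\}$ is a basis of
$\langle W\cup\{a\}\rangle$. The {\em fundamental graph} of $W$ with respect
to $J\cup\{a\}$ is the bipartite graph with parts $J\cup\{a\}$ and
$W\setminus J$, in which an element of $W\setminus J$ is adjacent to the basis
vectors that occur in its expansion. Define
\[
\alpha_a(W)=\sum_{\substack{W'\subset W\\ a\in\langle W'\rangle}}
(-1)^{|W|-|W'|}.
\]

\begin{lemma}\label{lem:alpha}
The numbers $\alpha_a(W)$ have the following properties.
\begin{enumerate}[\rm (i)]
\item $|\alpha_a(W)|\le2^{|W|}$, and $\sum_{W\subset T}\alpha_a(W)=1$ whenever
$a\in\langle T\rangle$.
\item $\alpha_a(W)=0$ if $|W|\le1$. Moreover, $\alpha_a(\{b,c\})$ is $1$ if
$b+c=a$, and it is $0$ otherwise.
\item If $\alpha_a(W)\ne0$, then the fundamental graph of $W$ is connected for
every choice of $J$.
\end{enumerate}
\end{lemma}
\begin{proof}
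The sum in (i) is evaluated by M\"obius inversion, and the rest of (i) and
(ii) is immediate from the definition.

Suppose that the fundamental graph is disconnected. Let $W_0$ consist of the
elements of $W$ in the component of $a$, and put $W_1=W\setminus W_0$, so that
$W_1\ne\emptyset$. The spaces $\langle W_0\cup\{a\}\rangle$ and
$\langle W_1\rangle$ are spanned by disjoint parts of the basis, and hence
meet only in $0$. Thus $a\in\langle W'\rangle$ if and only if
$a\in\langle W'\cap W_0\rangle$. Summing first over $W'\cap W_1$ gives
$\alpha_a(W)=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bounds for connected sets in a quotient}\label{sec:conn}

Let $S$ be a family of $N\ge1$ vectors of $\FF_2^n$. Repetitions are allowed,
and equal vectors are regarded as different members of $S$. For a subspace
$F$, let $\cS_F\subset\FF_2^n/F$ be the set of nonzero cosets that contain a
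member of $S$. For $a\in\cS_F$, let $\mu(a)$ be the number of members of $S$
in $a$.

Let $\Lambda\ge1$. We say that $F$ is {\em $\Lambda$-regular} for $S$ if
every $a\in\cS_F$ satisfies the two conditions
\begin{align}
\label{eq:R1}
&\mu(a)+\sum_{\substack{\{b,c\}\subset\cS_F\\ b+c=a}}
\min\{\mu(b),\mu(c)\}\le\Lambda,\\
\label{eq:R2}
&\sum_{\substack{W\subset\cS_F\setminus\{a\}\\ \alpha_a(W)\ne0}}\
\prod_{b\in W}\frac{\mu(b)}{8\Lambda}\le8 .
\end{align}
Note that~\eqref{eq:R2} involves sets $W$ of all sizes.

\begin{theorem}\label{thm:reg}
For every $\Lambda\ge1$, there is a $\Lambda$-regular subspace $F$ for $S$
with
\[
\dim F\le\frac{4N\log_2(2N)}{\Lambda}.
\]
\end{theorem}
\begin{proof}
Put $p=1/\Lambda$. For a subspace $V$, let $s(V)$ be the number of members of
$S$ in $V$. Call $I\subset S$ {\em independent modulo $V$} if the images of
its members in $\FF_2^n/V$ are distinct and linearly independent. Define
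\[
P(V)=\sum_{I\text{ independent modulo }V}
p^{|I|}e^{-p\,s(V+\langle I\rangle)}.
\]
The function $P$ does not increase when $V$ is enlarged, and
$e^{-pN}\le P(V)\le(1+p)^N\le e^{pN}$.

For a coset $X$ of $V$, let $M(X)$ be the number of members of $S$ in $X$,
increased by $N$ in the case $X=V$. Define
\[
H(V)=\sum_XM(X)\log_2M(X),
\]
where $0\log_20=0$. For $u,v\ge0$, we have
\begin{equation}\label{eq:merge}
(u+v)\log_2(u+v)-u\log_2u-v\log_2v\ge\min\{u,v\}.
\end{equation}
Hence $H$ does not decrease when $V$ is enlarged. Also
$0\le H(V)\le2N\log_2(2N)$.

Choose a subspace $F$ that maximizes $pH(F)-\log P(F)-\dim F$. Comparison with
the zero subspace gives $\dim F\le2pN\log_2(2N)+2pN$, which implies the stated
bound. If $U\supset F$ and $d=\dim U/F$, then
\[
p\bigl(H(U)-H(F)\bigr)+\log\bigl(P(F)/P(U)\bigr)\le d.
\]
Both terms on the left are nonnegative, so
\begin{equation}\label{eq:max}
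H(U)-H(F)\le\Lambda d,\qquad P(U)\ge e^{-d}P(F).
\end{equation}

Fix $a\in\cS_F$. When $a$ is adjoined to $F$, the cosets of $F$ merge in pairs
$\{b,b+a\}$. For the pair $\{0,a\}$, the smaller value of $M$ is $\mu(a)$,
since $M(F)\ge N$. Therefore~\eqref{eq:R1} follows from~\eqref{eq:merge} and
the first inequality of~\eqref{eq:max} with $d=1$.

To prove~\eqref{eq:R2}, we consider the following experiment. Choose a set
$I\subset S$, independent modulo $F$, with probability
\[
\nu(I)=p^{|I|}e^{-p\,s(F+\langle I\rangle)}/P(F).
\]
Independently of $I$ and of one another, mark the members of $S$, each with
probability $q=1-e^{-p}\ge p/2$.

For each $W\subset\cS_F\setminus\{a\}$ with $\alpha_a(W)\ne0$, fix
$J_W\subset W$ such that $J_W\cup\{a\}$ is a basis of
$\langle W\cup\{a\}\rangle$. Select one member of $S$ from each coset in $W$,
which can be done in $\prod_{b\in W}\mu(b)$ ways. Let $J$ and $E$ be the sets
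of members selected from $J_W$ and from $W\setminus J_W$, respectively.
Let $U\supset F$ be the subspace with $U/F=\langle W\cup\{a\}\rangle$, so that
$\dim U/F=|J|+1$.

For a set $I'$ independent modulo $U$, let $T(I')$ consist of the members of
$S$ that lie in $U+\langle I'\rangle$ but not in $F+\langle I'\rangle$, and
put $t(I')=|T(I')|$. Since $U\cap(F+\langle I'\rangle)=F$, we have
$E\subset T(I')$. Let $\cE(J,E)$ be the event that $I=J\cup I'$ for some $I'$
independent modulo $U$, and that the marked members of $T(I')$ are exactly
those of $E$.

We first bound the probability of this event from below. For each such $I'$,
\[
s(F+\langle J\cup I'\rangle)\le s(U+\langle I'\rangle)
=s(F+\langle I'\rangle)+t(I'),
\]
and so $\nu(J\cup I')\ge p^{|J|}\nu(I')e^{-p\,t(I')}$. The condition on the
marks has probability at least $q^{|E|}e^{-p\,t(I')}$. In the sums below, $I'$
runs over the sets independent modulo $U$. Since $\sum_{I'}\nu(I')\le1$, the
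Cauchy--Schwarz inequality and~\eqref{eq:max} give
\begin{align*}
\Pr\bigl(\cE(J,E)\bigr)
&\ge p^{|J|}q^{|E|}\sum_{I'}\nu(I')e^{-2p\,t(I')}
\ge p^{|J|}q^{|E|}\Bigl(\sum_{I'}\nu(I')e^{-p\,t(I')}\Bigr)^2\\
&=p^{|J|}q^{|E|}\Bigl(\frac{P(U)}{P(F)}\Bigr)^2
\ge p^{|J|}q^{|E|}e^{-2|J|-2}
\ge\frac18\Bigl(\frac p8\Bigr)^{|W|}.
\end{align*}

We next show that these events are pairwise disjoint. Take an outcome in
$\cE(J,E)$. Then $a$ and the images of the members of $I$ are linearly
independent in $\FF_2^n/F$. Form the bipartite graph whose left vertices are
$a$ and the members of $I$, and whose right vertices are the marked members of
$S$ with a nonzero image in the span of the left vertices. Join each right
vertex to the left vertices that occur in its expansion. This graph depends
only on $a$ and on the outcome.

A right vertex either belongs to $E$, and then its neighbors lie in
$J\cup\{a\}$, or it lies in $F+\langle I'\rangle$, and then its neighbors lie
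in $I'$. Hence $J\cup\{a\}$ and $E$ together form a union of components. The
graph induced on them is the fundamental graph of $W$, which is connected by
Lemma~\ref{lem:alpha}~(iii). Thus $J$ and $E$ can be read off from the
component of $a$. In turn, they determine $W$ and the selection.

The probabilities of the events $\cE(J,E)$ therefore add up to at most $1$,
and~\eqref{eq:R2} follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Product weights}\label{sec:weight}

In this section, we construct a positive weight whose derivatives of every
order are bounded in terms of the weight itself. We then describe the position
at which it collects the largest mass.

\subsection{A weight on the line}

\begin{lemma}\label{lem:phi}
There is an absolute constant $\gamma$ with the following property. For every
$\rho>0$ and every integer $m\ge2$, there are a smooth function
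$\varphi:\RR\to(0,\infty)$ tending to $0$ at infinity and a measure $\omega$
on $\RR$ of total mass at most $1$ such that, for all $t\in\RR$,
\begin{align}
\label{eq:phi1}
|\varphi^{(k)}(t)|&\le\rho^k\varphi(t)\qquad(k=0,1,2,\ldots),\\
\label{eq:phi2}
|t|^m\varphi(t)&\le(\gamma m/\rho)^m\int\varphi(t-u)\,d\omega(u).
\end{align}
\end{lemma}
\begin{proof}
Put
\[
g(t)=\int_{-1}^1(1-|\xi|)^2e^{i\xi t}\,d\xi=\frac{4(t-\sin t)}{t^3},
\]
with $g(0)=2/3$. This function is positive, and $t^2g(t)\to4$ as
$|t|\to\infty$. Hence $c_1\le(1+t^2)g(t)\le c_2$ for some absolute constants
$c_1,c_2>0$.

The function $\xi^k(1-|\xi|)^2$, extended by $0$ outside $[-1,1]$, is
continuous and bounded by $1$, and its derivative has total variation
$O((k+1)^2)$. Integrating by parts twice, we obtain
$|g^{(k)}(t)|=O((k+1)^2/(1+t^2))$. Since $(k+1)^2\le4^k$, there is an absolute
constant $c_3$ such that $|g^{(k)}|\le c_3^kg$ for all $k\ge0$.

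Set $w=c_3m/\rho$ and $\varphi(t)=g(t/w)^m$. Then~\eqref{eq:phi1} follows
from the Leibniz rule. If $|u-\tau|\le1$, then
\[
|\tau|g(\tau)\le\frac{2c_2}{1+|\tau|}\le\frac{4c_2}{1+|u|},\qquad
g(\tau-u)\ge\frac{c_1}2 .
\]
Taking $m$-th powers and averaging over $u\in[\tau-1,\tau+1]$, we get
\[
|\tau|^mg(\tau)^m\le\Bigl(\frac{8c_2}{c_1}\Bigr)^m
\int_\RR g(\tau-u)^m\,\frac{du}{2(1+|u|)^m}.
\]
The measure in this integral has mass $1/(m-1)\le1$. Substituting $\tau=t/w$
gives~\eqref{eq:phi2} with $\gamma=8c_2c_3/c_1$.
\end{proof}

\subsection{The most popular position}\label{sec:pop}

Let $\varphi$ be as in Lemma~\ref{lem:phi}, and let $R=(R_1,\ldots,R_K)$ be a
random vector of $\RR^K$ taking finitely many values. The function
\[
Z(h)=\EE\prod_{j=1}^K\varphi(R_j-h_j)\qquad(h\in\RR^K)
\]
is smooth and positive, and it tends to $0$ at infinity. Fix a point $h$ at
which it attains its maximum, and put
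\[
Z=Z(h),\qquad\Phi(u)=\prod_{j=1}^K\varphi(u_j-h_j).
\]
We denote by $\EE^*$ the expectation for the probability measure with density
$\Phi(R)/Z$. By~\eqref{eq:phi1}, for all $u,v,\tau_1,\ldots,\tau_k\in\RR^K$,
\begin{equation}\label{eq:der}
|D_{\tau_1}\cdots D_{\tau_k}\Phi(u+v)|
\le e^{\rho\|v\|_1}\,\Phi(u)\prod_{i=1}^k\bigl(\rho\|\tau_i\|_1\bigr).
\end{equation}
At the maximum, the first two derivatives satisfy better bounds on average.

\begin{proposition}\label{prop:max}
Let $\sigma,\tau\in\RR^K$. Then the following hold.
\begin{enumerate}[\rm (i)]
\item $\EE\,D_\sigma\Phi(R)=0$.
\item $\EE\,|D_\sigma D_\tau\Phi(R)|\le4\rho^2\|\sigma\|_2\|\tau\|_2Z$.
\item If $Ke^{-m}<1$, then some value of $R$ satisfies
$|R_j|\le|\EE^*R_j|+4\gamma m/\rho$ for all $j$.
\end{enumerate}
\end{proposition}
\begin{proof}
Assertion (i) says that the gradient of $Z(\cdot)$ vanishes at $h$.

(ii) Let $\theta=\nabla\log\Phi$, and let $d_j$ be the second derivative of
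$\log\Phi$ in the $j$-th variable. Since $\Phi$ is a product,
\begin{equation}\label{eq:hess}
D_\sigma D_\tau\Phi
=\Phi\cdot\Bigl((\sigma\cdot\theta)(\tau\cdot\theta)
+\sum_{j=1}^Kd_j\sigma_j\tau_j\Bigr),
\end{equation}
and $|d_j|\le2\rho^2$ by~\eqref{eq:phi1}. The Hessian of $Z(\cdot)$ at $h$ is
negative semidefinite, that is, $\EE\,D_\sigma^2\Phi(R)\le0$. Hence
$\EE^*(\sigma\cdot\theta(R))^2\le2\rho^2\|\sigma\|_2^2$, and the same holds
for $\tau$. Applying the Cauchy--Schwarz inequality to both terms
in~\eqref{eq:hess} gives (ii).

(iii) Let $e_j$ be the $j$-th unit vector and put $\Delta=\gamma m/\rho$.
By~\eqref{eq:phi2} and the maximality of $Z$,
\[
\EE^*|R_j-h_j|^m\le\frac{\Delta^m}{Z}\int Z(h+ue_j)\,d\omega(u)\le\Delta^m .
\]
In particular, $|h_j-\EE^*R_j|\le\Delta$. By Markov's inequality, the event
$|R_j-h_j|>e\Delta$ has probability at most $e^{-m}$ for the weighted measure.
Since $Ke^{-m}<1$, some value of $R$ avoids all $K$ of these events. It has
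the required property because $e+1<4$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The mean of a character}\label{sec:bias}

Throughout this section, $F$ is a $\Lambda$-regular subspace for $S$, and
$\cS=\cS_F$. Let $y$ be uniformly distributed on $F^\perp$, and put
$Y_a=\chi_a(y)$ for $a\in\cS$. Thus $Y=(Y_a)_{a\in\cS}$ is a random word of a
binary linear code, written with signs. As before, $Y_T=\prod_{b\in T}Y_b$.

The next identity is an integration by parts. If the $Y_a$ were independent,
only its first term would be present. The other terms account for the linear
relations, and only connected sets occur in them.

\begin{lemma}\label{lem:parts}
Let $G:\{\pm1\}^{\cS}\to\RR$ and $a\in\cS$, and let $G_a$ be the average of
$G$ over the $a$-th coordinate. Then
\[
\EE[Y_aG(Y)]=\EE[\partial_aG(Y)]
+\sum_{W\subset\cS\setminus\{a\}}\alpha_a(W)\,
\EE[Y_aY_W\,\partial_WG_a(Y)].
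\]
\end{lemma}
\begin{proof}
Since $G=G_a+\eta_a\partial_aG$, we have
$\EE[Y_aG(Y)]=\EE[\partial_aG(Y)]+\EE[Y_aG_a(Y)]$. Let $\mathcal T$ be the
family of sets $T\subset\cS\setminus\{a\}$ with $\sum_{b\in T}b=a$.
By~\eqref{eq:orth}, for every $W\subset\cS\setminus\{a\}$,
\[
\EE[Y_aY_W\,\partial_WG_a(Y)]
=\sum_{T\in\mathcal T,\ T\supset W}\widehat G(T).
\]
Multiply by $\alpha_a(W)$ and sum over $W$. Every $T\in\mathcal T$ satisfies
$a\in\langle T\rangle$, so Lemma~\ref{lem:alpha}~(i) shows that the result is
$\sum_{T\in\mathcal T}\widehat G(T)=\EE[Y_aG_a(Y)]$.
\end{proof}

Now let $L\ge1$, and let vectors $\sigma_a\in\RR^K$ $(a\in\cS)$ be given with
\begin{equation}\label{eq:sigma}
\|\sigma_a\|_1\le\mu(a),\qquad\|\sigma_a\|_2^2\le2L\mu(a).
\end{equation}
We apply Section~\ref{sec:pop} to the random vector
$R=\sum_{a\in\cS}Y_a\sigma_a$, and we keep the notation $\Phi$, $Z$ and
$\EE^*$ introduced there.

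\begin{theorem}\label{thm:bias}
Suppose that $\rho\Lambda\le1/32$. Then, for every $a\in\cS$,
\[
|\EE^*Y_a|=O\bigl(L\rho^2\Lambda^{3/2}+\rho^3\Lambda^3\bigr).
\]
\end{theorem}
\begin{proof}
Put $G(\eta)=\Phi(\sum_b\eta_b\sigma_b)$, so that $G(Y)=\Phi(R)$ and
$Z\,\EE^*Y_a=\EE[Y_aG(Y)]$. Write $D_b$ for $D_{\sigma_b}$. We estimate the
terms in Lemma~\ref{lem:parts}. By~\eqref{eq:R1}, we have
$1\le\mu(b)\le\Lambda$ for all $b\in\cS$, and so
$e^{6\rho\mu(b)}<2$.

We begin with the first term. By~\eqref{eq:int}, $\partial_aG(Y)$ is an
average of values $D_a\Phi(R+t\sigma_a)$ with $|t|\le2$. Taylor's theorem
and~\eqref{eq:der} give
\[
|\partial_aG(Y)-D_a\Phi(R)|
\le2|D_a^2\Phi(R)|+4\rho^3\Lambda^3\Phi(R).
\]
Hence, by Proposition~\ref{prop:max}~(i), (ii) and~\eqref{eq:sigma},
\begin{equation}\label{eq:t1}
|\EE\,\partial_aG(Y)|\le\bigl(16L\rho^2\Lambda+4\rho^3\Lambda^3\bigr)Z .
\end{equation}

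For the remaining terms, we use $|Y_aY_W|=1$. By~\eqref{eq:int}, the number
$\partial_WG_a(Y)$ is an average of values
$(\prod_{b\in W}D_b)\Phi(R+v)$ with
\begin{equation}\label{eq:v}
\|v\|_1\le2\mu(a)+2\sum_{b\in W}\mu(b).
\end{equation}
By Lemma~\ref{lem:alpha}~(ii), the only sets that contribute are the pairs
$\{b,c\}$ with $b+c=a$ and the sets with $|W|\ge3$.

Let $W=\{b,c\}$ with $b+c=a$. Then $\|v\|_1\le6\Lambda$, and the mean value
theorem and~\eqref{eq:der} give
\[
|\partial_WG_a(Y)|\le|D_bD_c\Phi(R)|
+12\rho^3\Lambda\,\mu(b)\mu(c)\,\Phi(R).
\]
Put $\mu_W=\min\{\mu(b),\mu(c)\}$. Then $\mu(b)\mu(c)\le\Lambda\mu_W$, and
since $\mu_W\ge1$, also $\sqrt{\mu(b)\mu(c)}\le\Lambda^{1/2}\mu_W$.
By Proposition~\ref{prop:max}~(ii) and~\eqref{eq:sigma},
\[
\EE|\partial_WG_a(Y)|
\le\bigl(8L\rho^2\Lambda^{1/2}+12\rho^3\Lambda^2\bigr)\mu_WZ .
\]
By~\eqref{eq:R1}, the numbers $\mu_W$ add up to at most $\Lambda$. Thus the
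pairs contribute at most
\begin{equation}\label{eq:t2}
\bigl(8L\rho^2\Lambda^{3/2}+12\rho^3\Lambda^3\bigr)Z .
\end{equation}

Finally, let $|W|\ge3$. By~\eqref{eq:der} and~\eqref{eq:v},
\[
|\partial_WG_a(Y)|\le2\,\Phi(R)\prod_{b\in W}\bigl(2\rho\mu(b)\bigr).
\]
Using $|\alpha_a(W)|\le2^{|W|}$, the assumption $32\rho\Lambda\le1$
and~\eqref{eq:R2}, we see that these sets contribute at most
\begin{equation}\label{eq:t3}
2Z\sum_{\substack{|W|\ge3\\ \alpha_a(W)\ne0}}(32\rho\Lambda)^{|W|}
\prod_{b\in W}\frac{\mu(b)}{8\Lambda}
\le16(32\rho\Lambda)^3Z .
\end{equation}
Adding~\eqref{eq:t1}, \eqref{eq:t2} and~\eqref{eq:t3} and dividing by $Z$
proves the theorem.
\end{proof}

\begin{remark}
Each error term above is bounded by a multiple of $Z$. For this reason, no
lower bound on $Z$ is needed, although $Z$ may be exponentially small in $K$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
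\section{Lower bounds for coverings}\label{sec:main}

\subsection{A nearly balanced vector}

We can now prove the main result.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $n\ge2$ and
$K\ge1$, let $A_1,\ldots,A_K$ be invertible $n\times n$ matrices over $\FF_2$,
and let $z_1,\ldots,z_K\in\FF_2^n$. Then there is $x\in\FF_2^n$ such that
\[
\Bigl|\wt(A_jx+z_j)-\frac n2\Bigr|\le C\,K^{1/4}n^{5/12}\log n
\qquad(j=1,\ldots,K).
\]
\end{theorem}
\begin{proof}
Put $Q=K^{1/4}n^{5/12}$. Let $B_j$ be the set of rows of $A_j$.
By~\eqref{eq:f}, there are signs $\varepsilon_{j,v}$ such that
\[
f_j(x):=n-2\wt(A_jx+z_j)=\sum_{v\in B_j}\varepsilon_{j,v}\chi_v(x).
\]
We look for $x$ with $|f_j(x)|=O(Q\log n)$ for all $j$.

Suppose first that $K=kn^{1/3}$ with $k>1$. By~\eqref{eq:hoeff}, a random $x$
satisfies $|f_j(x)|\le\sqrt{2n\log(4K)}$ for all $j$ with probability at least
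$1/2$. This is enough, since $Q=k^{1/4}\sqrt n$ and
$\log(4K)=O(k^{1/2}\log n)$.

From now on, assume that $K\le n^{1/3}$. Let $S$ be the disjoint union of
$B_1,\ldots,B_K$, and set
\[
N=Kn,\quad L=\log(8N),\quad m=\lceil L\rceil,\quad
\Lambda=K^{1/2}n^{1/6},\quad\rho=\frac1{32Q}.
\]
Then $L=O(\log n)$, $m\ge2$, $Ke^{-m}<1$, $N/\Lambda=Q^2$ and
$\rho\Lambda=(K/n)^{1/4}/32\le1/32$. By Theorem~\ref{thm:reg}, there is a
$\Lambda$-regular subspace $F$ for $S$ with $\dim F=O(LQ^2)$.

For $x_0\in\FF_2^n$ and $y\in F^\perp$, we have
\[
f_j(x_0+y)=\beta_j+\sum_{a\in\cS_F}\sigma_{a,j}\chi_a(y),
\]
where
\[
\beta_j=\sum_{v\in B_j\cap F}\varepsilon_{j,v}\chi_v(x_0),\qquad
\sigma_{a,j}=\sum_{v\in B_j\cap a}\varepsilon_{j,v}\chi_v(x_0).
\]
If $x_0$ is uniformly distributed, then each of these is a sum of independent
uniform signs. At most $N$ of these sums are nonempty, and
$2Ne^{-L}<1$. By~\eqref{eq:hoeff}, we may fix $x_0$ such that
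\[
\beta_j^2\le2L\,|B_j\cap F|,\qquad\sigma_{a,j}^2\le2L\,|B_j\cap a|
\]
for all $j$ and all $a\in\cS_F$. Since $B_j$ is linearly independent,
$|B_j\cap F|\le\dim F$, and hence $|\beta_j|=O(LQ)$. Since
$\sum_j|B_j\cap a|=\mu(a)$, the vectors
$\sigma_a=(\sigma_{a,1},\ldots,\sigma_{a,K})$ satisfy~\eqref{eq:sigma}.
Also $\sum_a|\sigma_{a,j}|\le n$ for each $j$.

Let $y$ be uniformly distributed on $F^\perp$, and put
$R_j=f_j(x_0+y)-\beta_j$. By Theorem~\ref{thm:bias},
\[
|\EE^*R_j|\le\sum_{a\in\cS_F}|\sigma_{a,j}|\,|\EE^*Y_a|
=O\bigl(nL\rho^2\Lambda^{3/2}+n\rho^3\Lambda^3\bigr).
\]
Our choice of parameters gives
\[
n\rho^2\Lambda^{3/2}\le\frac{n\Lambda^{3/2}}{Q^2}=Q,\qquad
n\rho^3\Lambda^3\le K^{3/4}n^{1/4}\le Q,
\]
where the last inequality uses $K\le n^{1/3}$. Thus $|\EE^*R_j|=O(LQ)$.
Moreover, $m/\rho=O(LQ)$. By Proposition~\ref{prop:max}~(iii), there is
$y\in F^\perp$ with $|R_j|=O(LQ)$ for all $j$. The vector $x=x_0+y$ has the
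required property.
\end{proof}

\subsection{Coverings and linear codes}

The bound~\eqref{eq:intro} is the case $s=\lambda\sqrt n$ of the next
corollary.

\begin{corollary}\label{cor:cover}
Let $n\ge2$ and $0<s\le n/2$, and let $C$ be the constant in
Theorem~\ref{thm:main}. Then
\[
\kappa\Bigl(n,\frac n2-s\Bigr)\ge\frac{s^4}{C^4\,n^{5/3}(\log n)^4}.
\]
\end{corollary}
\begin{proof}
Suppose that $K$ balls of radius $n/2-s$ cover $\FF_2^n$. The vector given by
Theorem~\ref{thm:main} lies in one of them. Hence
$s\le CK^{1/4}n^{5/12}\log n$.
\end{proof}

For $s>n/2$ the balls are empty, and no covering exists. The corollary also
applies to balls much larger than those in~\eqref{eq:intro}. For example, for
every fixed $\varepsilon>0$, the number of balls of radius
$n/2-n^{5/12+\varepsilon}$ in a covering tends to infinity with $n$.

Theorem~\ref{thm:main} can be restated for linear codes. Recall that an
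{\em information set} of a linear code is a set of coordinates onto which the
code projects bijectively.

\begin{corollary}\label{cor:code}
Let $n\ge2$. Suppose that the coordinates of a binary linear code of length
$Kn$ and dimension $n$ are partitioned into $K$ information sets. Then every
coset of the code contains a vector whose weight on each of these sets differs
from $n/2$ by at most $CK^{1/4}n^{5/12}\log n$.
\end{corollary}
\begin{proof}
A coset consists of the vectors $(A_1x+z_1,\ldots,A_Kx+z_K)$ with
$x\in\FF_2^n$, for some invertible matrices $A_j$ and some vectors $z_j$.
Apply Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
The order of growth of $\kappa(n,n/2-\lambda\sqrt n)$ is not determined here,
and we do not claim that the exponent $1/3$ is best possible. Up to
logarithmic factors, the relevant parameters for this radius are
$\rho=n^{-1/2}$ and $\Lambda=K$. The relations of length three then move the
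most popular position by at most $K^{3/2}$, by~\eqref{eq:t2}, and the longer
relations move it by at most $K^3/\sqrt n$, by~\eqref{eq:t3}. Both quantities
reach $\sqrt n$ at $K=n^{1/3}$, so both estimates would have to be improved in
order to raise the exponent by this method.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
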